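# Localization and topological transitions in generalized Aubry-André models of arbitrary period

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider chains whose hopping has a commensurate modulation of period $Q$ and an incommensurate modulation of strength $\delta$. For $Q\le2$, exact and numerical work points to a critical phase at large $\delta$. We prove that every $Q\ge3$ behaves differently: above an explicit threshold, the localization length is finite on part of the spectrum for an open dense set of $\delta$, and generically on a dense part. For every even $Q$ we also obtain the exact zero-energy phase diagram, which has $Q/2$ transitions. The gap closes at the first, and zero modes beyond it are embedded in a localized spectrum.

## I. Introduction

Optical lattices and waveguide arrays can realize chains with almost arbitrary hopping patterns, including the off-diagonal versions of the Aubry-André (AA) model [1]. In these models a commensurate modulation produces zero-energy edge states [2], while an incommensurate one plays the role of disorder [3]. Cestari, Foerster and Gusmão [4] combined the two. For a period-two modulation of amplitude $\lambda$, they found numerically that the bulk stops conducting at $\delta_c=1-\lambda$, and that the edge states last until $\bar\delta_c=1+\lambda$. They identified the intermediate phase as an Anderson insulator with topological states.

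Later numerical studies recovered both lines, but found most or all of the bulk states to be critical rather than localized [5,6]. Without the commensurate term, criticality has been proved [7,8]. Critical states are commonly traced to zeros of the hopping [9], which exclude absolutely continuous spectrum [10]. When the incommensurate modulation treats alternate bonds differently, one does find topological Anderson phases, both gapless [11] and gapped [12], as well as reentrant transitions [13]. To our knowledge, neither localization nor the topological phase diagram has been established for the model of Ref. [4] at longer periods.

Up to an overall factor, that model without its on-site potential is

$$(H\psi)_n=c_n\psi_{n+1}+c_{n-1}\psi_{n-1},\tag{1}$$

$$c_n=t_n+\delta\cos y_n,\qquad t_n=1+\lambda\cos x_n.\tag{2}$$

Here $x_n=\Omega n+\varphi$, $y_n=\omega n+\theta$, $\Omega=2\pi b$ and $\omega=2\pi\beta$, with $\beta$ irrational and $\lambda,\delta>0$. Unless stated otherwise, $b$ is a reduced fraction with denominator $Q$, and all $t_n>0$.

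Two of our statements use the following condition.

**(T)** The number $q=e^{i\omega}$ is transcendental over the field $\mathbb F$ generated by the $t_n$.

For given $t_n$, this excludes only countably many $\beta$. For the golden ratio it holds whenever $\lambda$ is algebraic and $\varphi/\pi$ is rational, by the Gelfond-Schneider theorem.

Our aim is to treat every period analytically. The main tool is a criterion for localization that needs neither self-duality nor a small parameter. It compares two potential-theoretic bounds at an eigenvalue of a finite block cut out by two vanishing bonds.

## II. Localization

The inverse localization length is the Lyapunov exponent

$$L(z)=\lim_{n\to\infty}\frac1n\langle\ln\|T_n\cdots T_1\|\rangle-\langle\ln|c|\rangle,\qquad T_n=\begin{pmatrix}z&-c_{n-1}^2\\1&0\end{pmatrix},$$

where brackets average over $\theta$ and, for functions of $c$, over the bonds of a period. If $1,b,\beta$ are rationally independent, they average over both phases.

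We use some standard facts [14]. The spectrum $\Sigma$ does not depend on the averaged phases. It is the support of the density of states $\nu$, to which the eigenvalue distributions of long segments converge uniformly in those phases. The Thouless formula reads

$$L(z)=\int\ln|z-E|\,d\nu(E)-\langle\ln|c|\rangle\ \ge0.\tag{3}$$

Hence $L$ is upper semicontinuous, and therefore continuous at its zeros. It is harmonic and positive off $\Sigma$.

We call $\Sigma_+=\{E\in\Sigma:L(E)>0\}$ the set of *localized energies*. Throughout, localization has this meaning.

The top exponent of an analytic matrix cocycle over an irrational circle rotation is continuous in the cocycle, even when the matrices are singular [15]. Thus, for rational $b$, $L$ is jointly continuous in $E$ and the parameters. If $\Sigma_+$ meets an open interval, it therefore carries a positive fraction of the states there, and this persists under small changes of the parameters.

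Since $t_{n+1}-t_{n-1}=-2\lambda\sin\Omega\sin x_n$, for every $Q\ge3$ we can define

$$\delta_*=\min\{t_n:\ t_{n+1}\ne t_{n-1}\}.$$

This equals $t_{\min}=\min_n t_n$ unless some $x_n\equiv\pi \pmod{2\pi}$.

**Theorem 1.**

(a) *Let $Q\ge3$. A positive fraction of the states is localized for an open dense set of $\delta\in(\delta_*,\infty)$. This set contains all the values*
$$\delta^{(k)}=\delta_*/|\cos\pi kQ\beta|,\qquad k=1,2,\dots\tag{4}$$

(b) *If also (T) holds, then $\Sigma_+$ is open and dense in $\Sigma$ for all $\delta>\delta_*$ outside a countable union of nowhere dense sets.*

(c) *If instead $1,b,\beta$ are rationally independent, then $\Sigma_+\neq\emptyset$ for every $\delta>1-\lambda$.*

In all three cases some bond vanishes at a real phase, so $\langle1/|c|\rangle=\infty$. The proof has four steps.

*Step 1: weak bonds make $L$ grow steeply off the real axis.* For real $E$ and $\eta>0$, we claim that

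$$2L(E+i\eta)\ge\langle\ln(1+\eta/|c|)\rangle.\tag{5}$$

We start from an identity familiar from Kotani theory [16]. Take typical phases, let $z=E+i\eta$, and let $P_{[j,k]}$ be the characteristic polynomial of the segment $[j,k]$. The ratios $r_n=P_{[1,n]}(z)/P_{[1,n-1]}(z)$ obey $r_{n+1}=z-c_n^2/r_n$. Setting $w_n=\operatorname{Im}r_n-\eta$, we get

$$w_{n+1}=c_n^2(w_n+\eta)/|r_n|^2.$$

Consequently $0<w_{n+1}\le c_n^2/\eta$ and $w_nw_{n+1}\le c_n^2$, and

$$\frac{|r_n|^2}{c_n^2}=\frac{w_n+\eta}{w_{n+1}+\eta}\Big(1+\frac{\eta}{w_{n+1}}\Big).$$

The first factor telescopes. By Eq. (3), $2L(z)$ is then the spatial average of $\ln(1+\eta/w_n)$. The Cauchy-Schwarz inequality gives

$$(1+\eta/w_n)(1+\eta/w_{n+1})\ge(1+\eta/|c_n|)^2,$$

which proves Eq. (5). Monotone convergence now yields

$$\lim_{\eta\downarrow0}L(E+i\eta)/\eta=\infty\quad\text{for every real }E.\tag{6}$$

*Step 2: a moving eigenvalue bounds the Green function of the spectrum.* Suppose that $H(\theta_0)$ has a normalized eigenvector $u$ with eigenvalue $e$ and nonzero *velocity* $v=(u,\partial_\theta H\,u)$.

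Let $K\subset\mathbb R$ be the closed $\epsilon$-neighborhood of $\Sigma$, which is a finite union of intervals. Let $p$ be a polynomial of degree $m$ with $|p|\le1$ on $K$. With $u$ held fixed,

$$f(\theta)=(u,p(H(\theta))u)$$

is a trigonometric polynomial of degree at most $m$. It satisfies $|f|\le1$, because $\Sigma$ does not depend on $\theta$. Moreover $f'(\theta_0)=vp'(e)$. Bernstein's inequality $|f'|\le m$ therefore gives $|vp'(e)|\le m$.

Totik [17] proved that, at an interior point $e$ of $K$, the supremum of $|p'(e)|/m$ over all such polynomials is $\pi\rho_K(e)$. Here $\rho_K$ is the density of the equilibrium measure of $K$. Hence $\pi\rho_K(e)\le1/|v|$.

Let $g_K$ be the Green function of $\mathbb C\setminus K$ with pole at infinity. The Poisson formula gives

$$\frac{g_K(e+i\eta)}{\eta}=\frac1\pi\int\frac{g_K(x)\,dx}{(x-e)^2+\eta^2}.$$

This ratio increases as $\eta\downarrow0$, and its limit is the normal derivative $\pi\rho_K(e)$. It is therefore at most $1/|v|$. As $\epsilon\downarrow0$, the functions $g_K$ increase. By Harnack's theorem they converge to a positive harmonic function $g$ on $\mathbb C\setminus\Sigma$, with

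$$g(e+i\eta)\le\eta/|v|.\tag{7}$$

The connection between a vanishing Lyapunov exponent and the Green function of the spectrum is well known [18]. A local version of it turns Eqs. (6) and (7) into our criterion.

**Lemma.** *If $\langle1/|c|\rangle=\infty$, every eigenvalue with nonzero velocity lies in the closure of $\Sigma_+$.*

*Proof.* Suppose that $L=0$ on $\Sigma\cap I$, for an open interval $I\ni e$. Then $\Sigma\cap I$ contains no interval, since Schwarz reflection across it would contradict Eq. (6). We can thus draw a circle around $e$ that crosses the real axis at two points of $I\setminus\Sigma$.

On this circle $L\le Cg$ for some constant $C$. At the enclosed points of $\Sigma$, $L$ tends to zero while $g\ge0$. By the maximum principle, $L\le Cg$ inside the circle, off $\Sigma$. Equation (7) now contradicts Eq. (6). ∎

*Step 3: isolated blocks have moving eigenvalues.* Suppose that $c_0=c_\ell=0$. The block $B$ on sites $1,\dots,\ell$ then decouples, and its eigenvectors are exact eigenvectors of $H$. Their energies $e_a$ and velocities $v_a$ satisfy

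$$\sum_ae_av_a=\operatorname{Tr}(B\,\partial_\theta B)=-2\delta\sum_{n=0}^{\ell}c_n\sin y_n.$$

The two end terms vanish, so we may give them weight $1/2$. With these weights,

$$\sum_n\sin(\kappa n+\alpha)=-\tfrac12\cot(\kappa/2)\,\big[\cos(\kappa n+\alpha)\big]_0^\ell.$$

Expanding $c_n\sin y_n$ in sines, we obtain the sum rule

$$\sum_ae_av_a=\delta\,[\Psi(x_\ell,y_\ell)-\Psi(x_0,y_0)],\tag{8}$$

$$\Psi(x,y)=\cot\frac\omega2\cos y+\frac\delta2\cot\omega\cos2y+\frac\lambda2\sum_\pm\cot\frac{\omega\pm\Omega}2\cos(y\pm x).$$

In particular,

$$\Psi(x,-y)-\Psi(x,y)=\frac{2\lambda\sin\Omega\,\sin x\,\sin y}{\cos\omega-\cos\Omega}.\tag{9}$$

The factor $\sin\Omega$ vanishes exactly for $Q=1$ and $Q=2$, the two cases in which critical phases were found.

To prove (a), label the bonds so that $t_0=\delta_*$ and $\sin x_0\ne0$. Take $\ell=kQ$ and $\delta=\delta^{(k)}$. Choose $y_0=-\ell\omega/2$ or $\pi-\ell\omega/2$, whichever has negative cosine. Then $c_0=c_\ell=0$ and $(x_\ell,y_\ell)\equiv(x_0,-y_0)$. Since $\beta$ is irrational, $\sin y_0\ne0$.

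By Eqs. (8) and (9), some $v_a$ is nonzero, and the Lemma gives $\Sigma_+\ne\emptyset$. This condition is open in $\delta$, and the values (4) are dense in $(\delta_*,\infty)$.

To prove (c), consider the curve $Z=\{1+\lambda\cos x+\delta\cos y=0\}$ on the torus. It contains the two points $(x,\pm y)$ with $\cos x=\cos y=-1/(\lambda+\delta)$. By Eq. (9), $\Psi$ takes disjoint sets of values on small arcs of $Z$ around them.

The normals $(\lambda\sin x,\pm\delta\sin y)$ are linearly independent. So the differences between points of the two arcs cover an open set, and this set contains $\ell(\Omega,\omega)$ for some $\ell\ge2$. We thus get an isolated block for which Eq. (8) is nonzero, and the Lemma applies.

*Step 4: under (T), at most $Q$ velocities vanish.* For the block used in (a),

$$c_n=t_n-t_0\frac{q^n+q^{\ell-n}}{1+q^\ell},\qquad \partial_\theta c_n\propto q^{n-1}-q^{\ell-n-1}\qquad(0<n<\ell).$$

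By (T), none of these $c_n$ vanishes, so the eigenvalues are simple. Those with zero velocity are the common roots of $P=P_{[1,\ell]}$ and

$$R=\sum_{n=1}^{\ell-1}(q^{n-1}-q^{\ell-n-1})\,\partial P/\partial c_n.$$

Again by (T), their number is the degree of $\gcd(P,R)$ over $\mathbb F(q)$, with $q$ treated as an indeterminate. The coefficients of $P$ and $R$ are regular at $q=0$, and $P$ is monic. By Gauss's lemma the monic gcd is also regular there. Setting $q=0$ therefore cannot reduce the number of common roots.

At $q=0$ we have $c_n=t_n$, and the roots are still simple. Since $\partial P/\partial c_n=-2P'(e)u_nu_{n+1}$ at a root $e$, a common root must satisfy $u_1u_2=u_{\ell-1}u_\ell$. Equivalently,

$$e\,u_1^2/t_1=e\,u_\ell^2/t_{-1}.$$

Extend $u$ to a solution on the infinite periodic chain, with $u_0=u_{\ell+1}=0$. The Wronskian of $u_n$ and $u_{n+Q}$ is constant. Evaluating it at $n=0$ and $n=\ell-Q$ gives $u_1u_Q=u_\ell u_{\ell-Q+1}$, that is,

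$$u_1^2P_{[1,Q-1]}(e)=u_\ell^2P_{[2,Q]}(e).$$

Every common root is thus a zero of $e\,[t_1P_{[1,Q-1]}(e)-t_{-1}P_{[2,Q]}(e)]$. This polynomial has degree exactly $Q$, because $t_1\ne t_{-1}$.

To prove (b), let $I$ be an open interval with rational endpoints. Let $V_I$ be the open set of $\delta$ for which $\Sigma_+$ meets $I$. Suppose that $\Sigma$ meets $I$ at some $\delta>\delta_*$, so that $\nu(I)>0$. Choose $k\to\infty$ with $\delta^{(k)}\to\delta$. The corresponding blocks eventually have more than $Q$ eigenvalues in $I$, so $\delta^{(k)}\in V_I$ by the Lemma.

Hence $\delta$ lies in the closure of $V_I$. It follows that $\Sigma_+$ is dense in $\Sigma$ whenever $\delta$ avoids the countably many nowhere dense sets $\partial V_I$. This completes the proof of Theorem 1. ∎

Near the point where one commensurate bond vanishes, the entire spectrum can localize.

**Theorem 2.** *Let $Q\ge4$ be even and $0<|\varphi|<\pi/Q$, so that $t_{\min}=1-\lambda\cos\varphi$. Assume (T) at $\lambda_0=1/\cos\varphi$. Then there is $\sigma>1$, given by Eq. (12), with the following property. For every $s_1<\sigma$, we have $\Sigma_+=\Sigma$ whenever $t_{\min}\le s_1\delta$ and $\delta$ is small enough.*

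Because $\sigma>1$, localization here sets in strictly before any bond can vanish. The rule $\delta_c=t_{\min}$ found for $Q=2$ therefore fails at longer periods.

*Proof.* Write $a(s)=\operatorname{arccosh}\max(s,1)$. Jensen's formula gives

$$\langle\ln|t+\delta\cos\theta|\rangle=\ln(\delta/2)+a(t/\delta).\tag{10}$$

Label the weakest bond $0$. By compactness, it suffices to consider sequences with $\delta\to0$ and $t_0/\delta\to s\le s_1$. Each $E\in\Sigma$ has the form $e+\delta\xi$, where $\xi$ is bounded and $e$ is an eigenvalue of the cell with bonds $t_1,\dots,t_{Q-1}$. We may assume that $e$ and $\xi$ converge.

Let $u$ be the corresponding normalized eigenvector. Put $\mu_j=u_ju_{j+1}$ and $W=u_1u_Q$. The characteristic polynomial $P$ of the cell satisfies

$$P_{[2,Q]}(e)=P'(e)u_1^2,\qquad P_{[1,Q-1]}(e)=P'(e)u_Q^2,\qquad P'(e)W=t_1\cdots t_{Q-1}.$$

For the modulated chain, the transfer matrix across a cell is

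$$T_Q\cdots T_1=\begin{pmatrix}P_{[1,Q]}&-c_0^2P_{[2,Q]}\\P_{[1,Q-1]}&-c_0^2P_{[2,Q-1]}\end{pmatrix}.$$

Conjugate it by $\operatorname{diag}(1,\delta/u_Q^2)$ and divide by $\delta P'(e)$. The result converges, uniformly on complex strips in $\theta$, to

$$M(\theta)=\begin{pmatrix}\xi-2\sum_j\mu_j\cos(\theta+j\omega)&-W^2(s+\cos\theta)^2\\1&0\end{pmatrix}.$$

This describes a generalized AA chain of the type studied in Ref. [3], with phase step $Q\omega$. Let $\Lambda$ be the top exponent of $M$. By continuity [15] and Eq. (10),

$$QL(E)\to\Lambda-\ln|W/2|-a(s).$$

We bound $\Lambda$ by Herman's method [19]. The upper-left entry of a product of $m$ matrices $M$ is a trigonometric polynomial of degree at most $m$. Write its coefficient of $e^{im\theta}$ as $q^{Qm^2/2}(-W/2)^mU_m$. Then $U_{m+1}=2\zeta U_m-U_{m-1}$, with $U_0=1$, $U_1=2\zeta$ and

$$\zeta=W^{-1}\sum_{j=1}^{Q-1}\mu_j\,q^{\,j-Q/2}.\tag{11}$$

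These are the Chebyshev polynomials of the second kind. For nonreal $\zeta$, their growth rate is $a\big((|\zeta-1|+|\zeta+1|)/2\big)$. The mean logarithm of a trigonometric polynomial's modulus is at least the logarithm of the modulus of its top coefficient. So, if every $\zeta$ is nonreal, $\liminf QL(E)\ge a(\sigma)-a(s)>0$, where

$$\sigma=\min_e\tfrac12\big(|\zeta-1|+|\zeta+1|\big)>1\tag{12}$$

and the minimum runs over the cell eigenvalues at $\lambda_0$.

Suppose that some $\zeta$ is real. By (T), $\mu_j=\mu_{Q-j}$ for all $j$. The mirrored vector $\tilde u_j=u_{Q+1-j}$ then has the same neighbor products as $u$. We have $e\ne0$, since the cell determinant is $\pm(t_1t_3\cdots t_{Q-1})^2$. Hence $\mu_1=eu_1^2/t_1\ne0$.

Let $m$ be the first index with $\mu_m=0$, counting $\mu_Q=0$. On $[1,m]$, equality of the products gives $\tilde u_j=\kappa u_j$ for odd $j$ and $\tilde u_j=u_j/\kappa$ for even $j$, for some real $\kappa$. Both restrictions are eigenvectors of bipartite blocks at nonzero energy, so each has equal weight on the two sublattices. This forces $\kappa^2=1$, that is, $u_1^2=u_Q^2$.

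Now $\mu_1=\mu_{Q-1}$ implies $t_1=t_{-1}$. This is false for $\varphi\ne0$. ∎

## III. Topological states

On the half chain $n\ge1$, with no vanishing bond, the zero-energy solution lives on the odd sites:

$$\psi_{2k+1}=\psi_1\prod_{j=1}^k(-c_{2j-1}/c_{2j}).$$

As in random chiral chains [20], its fate is decided by the mean logarithms of the odd and even bonds. For even $Q$ and almost every $\theta$, the ergodic theorem and Eq. (10) give $|\psi_n|=e^{-\gamma n+o(n)}$ on the odd sites, with

$$\gamma=\frac1Q\sum_{n=1}^Q(-1)^na(t_n/\delta),\qquad L(0)=|\gamma|.\tag{13}$$

A normalizable zero mode exists for $\gamma>0$ and is absent for $\gamma<0$. It is also almost surely absent for $\gamma=0$, because ergodic sums of an integrable function of mean zero return arbitrarily close to zero infinitely often [21]. This last case covers all odd $Q$, where the two means coincide.

Now let $Q=2N$ and $h=\pi/N$. The numerator of $b$ is odd, so reordering the bonds by phase preserves their parity. Hence

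$$Q\gamma=\sum_{j=-N}^{N-1}(-1)^jF(jh+\varphi),\qquad F(x)=a\Big(\frac{1+\lambda\cos x}{\delta}\Big).\tag{14}$$

This expression is even in $\varphi$ and changes sign under $\varphi\to\varphi+h$. In particular it vanishes identically at $\varphi=\pi/Q$. It is therefore enough to take $0\le\varphi<\pi/Q$. Define $\tau_k^\pm=1+\lambda\cos(kh\pm\varphi)$.

**Theorem 3.** *Let $Q=2N$ and $0\le\varphi<\pi/Q$. There are $N$ thresholds*
$$0<\bar\delta_{N-1}<\dots<\bar\delta_1<\bar\delta_0=1+\lambda\cos\varphi,$$
*independent of $\beta$, with $\tau^-_{k+1}<\bar\delta_k<\tau^+_k$ for $k\ge1$. Setting $\bar\delta_N=0$, they have the following properties.*

(a) *The sign of $\gamma$ is $(-1)^k$ for $\bar\delta_{k+1}<\delta<\bar\delta_k$, and $\gamma=0$ for $\delta\ge\bar\delta_0$. For almost every $\theta$, a zero mode thus exists precisely in the intervals with even $k$.*

(b) *The bulk spectrum has a gap at zero if and only if $\delta<\bar\delta_{N-1}$.*

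(c) *In each of the $N-1$ intervals between consecutive thresholds, $0\in\Sigma_+$. A neighborhood of zero then holds a positive fraction of the states, all at localized energies.*

*Proof.* We treat three kinds of intervals of $\delta$.

First let $\delta\le t_{\min}=\tau_N^-$. The factorization $\prod_{m=1}^N[\cos\alpha-\cos(\varphi+2mh)]=2^{1-N}(\cos N\alpha-\cos N\varphi)$ implies, for every $Y$,

$$\prod_{j\text{ even}}[Y+\lambda\cos(jh+\varphi)]-\prod_{j\text{ odd}}[Y+\lambda\cos(jh+\varphi)]=4(-1)^{N-1}(\lambda/2)^N\cos N\varphi.$$

With $Y=1+\delta\cos\theta$, both products are positive almost everywhere, and $Q\gamma$ is the mean logarithm of their ratio. So $\gamma$ has sign $(-1)^{N-1}$.

Next let $\tau_k^+\le\delta\le\tau_k^-$, with $1\le k\le N-1$. Where $F>0$, differentiation gives

$$-\delta^2F''\sinh^3F=\delta(\cosh F-1)^2+[\lambda^2-(1-\delta)^2]\cosh F.$$

Since $|1-\delta|\le\lambda$, the even function $F$ is strictly concave on its support in $[-\pi,\pi]$. Only $-k\le j\le k-1$ contribute to Eq. (14). Pairing $j$ with $-j-1$, we find

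$$Q\gamma=\sum_{j=0}^{k-1}(-1)^j\big[F(jh+\varphi)-F((j+1)h-\varphi)\big].$$

The brackets are drops of $F$ over intervals of equal length $h-2\varphi$. By concavity they are positive and strictly increasing in $j$. So $\gamma$ has sign $(-1)^{k-1}$.

Finally let $\tau_{k+1}^-<\delta<\tau_k^+$, with $0\le k\le N-1$. The contributing indices are $|j|\le k$, and

$$-Q\delta\,\frac{d\gamma}{d\delta}=\sum_{j=0}^k(-1)^j\coth F(jh+\varphi)+\sum_{j=1}^k(-1)^j\coth F(jh-\varphi).$$

The terms of each sum alternate and grow in magnitude, so the right side has sign $(-1)^k$. Thus $\gamma$ is strictly monotone on this interval. For $k\ge1$ it has opposite signs at the two ends, by the previous cases, and hence exactly one zero $\bar\delta_k$. For $k=0$ it is positive and vanishes at $\tau_0^+=\bar\delta_0$, beyond which no term contributes. This proves (a).

For (b), call a bond *dominant* if its parity has the larger mean logarithm. When $\delta<\bar\delta_{N-1}$, the dominant parity is that of $N-1$. These bonds have $t_n\ge\tau_{N-1}^+>\delta$, so they stay away from zero.

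The block of $H$ connecting the two sublattices is then an invertible operator times $1+S$. Here $S$ is a weighted shift whose weights are ratios of nondominant to dominant bonds. Apply the uniform ergodic theorem to $\ln\max(|c|,\epsilon)$ and let $\epsilon\to0$. This bounds the spectral radius of $S$ by $e^{-2|\gamma|}<1$, so $H$ is invertible.

Now let $\delta\ge\bar\delta_{N-1}$. If $\gamma=0$, then $L(0)=0$ and so $0\in\Sigma$. Otherwise some dominant bond $c_m(\theta)$ has a zero. Indeed, for $\delta<\tau^+_{N-1}$ the weakest bond is dominant, while for $\delta\ge\tau^+_{N-1}$ both parities have zeros.

The half chain $n>m$ has a zero mode $\psi$ for almost every $\theta$. Extended by zero to the whole chain, it satisfies $\|H\psi\|\le|c_m(\theta)|\,\|\psi\|$. Since $|c_m|$ can be made arbitrarily small, $0\in\Sigma$. This proves (b).

Statement (c) follows from (a), (b), Eq. (13) and the continuity of $L$. ∎

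The zeros $\bar\delta_k$ with $k\ge1$ are simple, so the decay length $1/|\gamma|$ diverges there with exponent $1$. At $\bar\delta_0$ we have $Q\gamma=\operatorname{arccosh}(\bar\delta_0/\delta)$, and the exponent is $1/2$.

For $Q=2$, Theorem 3 gives the single line $\bar\delta_c=1+\lambda\cos\varphi$ of Ref. [4], with a gap everywhere below it. The first new case is $b=1/4$. At $\varphi=0$, the additional threshold solves $a((1+\lambda)/\delta)=2a(1/\delta)$, which gives

$$\bar\delta_1=\tfrac12\Big[\sqrt{(1+\lambda)^2+8}-(1+\lambda)\Big].$$

The resulting phases are listed below. In the middle one, the incommensurate modulation itself creates the edge state.

| Range | Gap at $E=0$ | Zero mode | Localized energies |
|---|---|---|---|
| $\delta<\bar\delta_1$ | open | no | not determined here |
| $\bar\delta_1<\delta<1+\lambda$ | closed | yes | all spectrum near $E=0$, for every $\delta$ |
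| $\delta>1+\lambda$ | closed | no | dense in $\Sigma$ for generic $\delta$, under (T) |

A fully localized topological phase occurs in the region of Theorem 2. There $Q\gamma=(-1)^{N-1}\ln(1/\delta)+O(1)$ and $\delta<\tau_{N-1}^+$, so $\delta<\bar\delta_{N-1}$ for small $\delta$. The chain is then gapped, and every bulk energy is localized. It has a zero mode at any end whose first bond has the parity of the weakest bond.

## IV. Conclusions

We extended the phase diagram of the off-diagonal generalized AA model from period two to arbitrary period. For every $Q\ge3$, localized energies occur at arbitrarily large incommensurate strength, however weak the commensurate modulation. For generic parameters above $\delta_*$ they are dense in the spectrum, so no energy window is purely critical. For even $Q$ there are exactly $Q/2$ zero-energy transitions, except at the phases $\varphi$ where $\gamma$ vanishes identically. The Anderson insulator with topological states proposed in Ref. [4] is realized for every even $Q\ge4$, in both gapped and gapless forms.

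Our results concern the Lyapunov exponent. We have not proved pure point spectrum, which in quasiperiodic chains also depends on arithmetic properties of the frequency and phase. We also do not know whether the exceptional values of $\delta$ allowed by Theorem 1 actually occur. The new topological phases already appear at period four, within reach of lattices with individually tuned couplings.
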